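\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[Finite-time ruin by time inversion]{Finite-time ruin of two correlated Brownian motions by time inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $W_1,W_2$ be standard Brownian motions with constant correlation $\rho\in(-1,1)$, let $c_1,c_2\in\R$ and $a\in(0,1]$. D\c{e}bicki, Hashorva and Krystecki used the double-sum method to study
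\[
\pk{\sup_{s\in[0,1]}(W_1(s)-c_1s)>u,\ \sup_{t\in[0,1]}(W_2(t)-c_2t)>au},\qquad u\to\infty.
\]
We give a short, self-contained proof of the exact asymptotics in all the regimes. Time inversion turns this probability into the Gaussian average of one function that does not depend on $u$. Optional stopping controls that function, and dominated convergence gives the result. The calculation also corrects the threshold and the constants of the last two regimes as printed in the April 2020 version of their paper.

\section{Introduction}

Let $B_1,B_2$ be independent standard Brownian motions and, for $\rho\in(-1,1)$, put
\[
\vk W(t)=(W_1(t),W_2(t))=\bigl(B_1(t),\ \rho B_1(t)+\sqrt{1-\rho^2}\,B_2(t)\bigr),\qquad t\ge0.
\]
In the bivariate Brownian risk model $W_i$ represents the claims against the $i$th portfolio and $c_i\in\R$ its premium rate. The portfolio is ruined when $W_i^*(t)=W_i(t)-c_it$ exceeds its initial capital. Write $\phi$, $\Phi$ and $\Psi=1-\Phi$ for the standard normal density, distribution function and tail, and $x^+=\max(x,0)$. For one portfolio the ruin probabilities are classical (see \cite[Section 3.5]{KS}):
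\begin{align}
\pi_1(c;u):=\pk{\sup_{t\in[0,1]}(B_1(t)-ct)>u}&=\Psi(u+c)+e^{-2cu}\Psi(u-c),&& u>0,\ c\in\R,\label{finite}\\
\pk{\sup_{t\ge0}(B_1(t)-bt)>x}&=e^{-2bx^+},&& x\in\R,\ b>0.\label{infinite}
\end{align}
Our subject is the probability that both portfolios are ruined by time $1$, possibly at different moments,
\[
\pi_\rho(c_1,c_2;u,v)=\pk{\sup_{s\in[0,1]}W_1^*(s)>u,\ \sup_{t\in[0,1]}W_2^*(t)>v}.
\]

The joint law of the two suprema is known as a Bessel series \cite{HKR}; see also \cite{KZ}. Bounds based on a reflection principle are given in \cite{SW}. Exact asymptotics were obtained in \cite{DHM} for simultaneous ruin and in \cite{DJR} for the infinite horizon. Those of $\pi_\rho(c_1,c_2;u,au)$, as $u\to\infty$, are due to D\c{e}bicki, Hashorva and Krystecki \cite{DHK}. Their proof follows the double-sum method \cite{Pit}. It optimises a variance over $[0,1]^2$, localises near the optimisers, applies a uniform Pickands lemma on cells of side $O(u^{-2})$, and bounds the overlaps of the cells separately in several regimes. The same scheme is used for Parisian ruin in \cite{Kr}.

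We replace these steps by an identity that holds for every $u>0$:
\begin{equation}\label{identity}
\pi_\rho(c_1,c_2;u,au)=\pk{W_1^*(1)+\frac{S_1}{u}>u,\ \ W_2^*(1)+\frac{S_2}{u}>au}.
\end{equation}
Here $(S_1,S_2)$ is independent of $\vk W(1)$ and is distributed as the pair of all-time suprema of $W_1(t)-t$ and $W_2(t)-at$. Its law does not involve $u$, $c_1$ or $c_2$. We then split the joint tail of $(S_1,S_2)$ according to which coordinate reaches its level first. The five regimes of \cite{DHK} come from the behaviour of the two resulting terms.

The tools are old. Identity \eqref{identity} is a vector form of the transformation by which Doob \cite{Doob} related crossings of a Brownian bridge to crossings of a line by a Brownian motion. Splitting by the order of the ruin times, followed by an exponential change of measure, is used for infinite-horizon problems by Avram, Palmowski and Pistorius \cite[Section 4]{APP}. Integrating over the terminal value on the scale $1/u$ is the first step of the Pickands lemma in \cite{Pit,DHM,DHK}. Our contribution is to combine these so that neither discretisation nor localisation is needed. Apart from \eqref{finite} and \eqref{infinite}, we use only time inversion, the strong Markov property, optional stopping and the Cameron--Martin formula.

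Section \ref{s.main} states the results and Section \ref{s.proofs} derives them from three lemmas. The Appendix proves the lemmas and compares the constants with those of \cite{DHK}.

\section{Main Results}\label{s.main}

By symmetry it is enough to consider $a\in(0,1]$. Asymptotic relations refer to $u\to\infty$, and $f\sim g$ means $f/g\to1$. We set
\[
m_{c_1,c_2}=\frac{c_2-\rho c_1}{\sqrt{1-\rho^2}}.
\]

\subsection{Dimension-reduction case}
For $a\le\rho$ the first portfolio alone determines the order of decay. The next statement is \cite[Theorem 2.1]{DHK}.

\begin{theo}\label{Th0}
(i) If $0<a<\rho$, then $\pi_\rho(c_1,c_2;u,au)\sim\pi_1(c_1;u)$.

\noindent(ii) If $0<a=\rho$, then $\pi_\rho(c_1,c_2;u,au)\sim\Phi(-m_{c_1,c_2})\,\pi_1(c_1;u)$.
\end{theo}

\subsection{Full-dimensional case}
Let $\varphi_t$ be the density of $(W_1(1),W_2(t))$, $t\in(0,1]$, and define
\[
\lambda_1=\frac{1-a\rho}{1-\rho^2},\qquad \lambda_2=\frac{a-\rho}{1-\rho^2},\qquad A_a=\frac{1-\sqrt{8a^2+1}}{4a}.
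\]
For $\rho\le A_a$ put
\[
t^*=\frac{a}{\rho(2a\rho-1)},\qquad
K_{c_1,c_2}=\frac{2\sqrt{2\pi t^*(1-\rho^2t^*)}}{1-2a\rho}\,
\exp\left(\frac{t^*(c_2-\rho c_1)^2}{2(1-\rho^2t^*)}\right).
\]
Then $t^*\in(0,1]$, and $t^*=1$ exactly when $\rho=A_a$.

\begin{theo}\label{Th1}
Let $\rho\in(-1,1)$, $a\in(\max(0,\rho),1]$ and $c_1,c_2\in\R$.

\noindent(i) If $\rho>A_a$, then
\[
\pi_\rho(c_1,c_2;u,au)\sim C_1u^{-2}\varphi_1(u+c_1,au+c_2),
\]
where
\[
C_1=\int_{\R^2}\pk{\sup_{s\ge0}(W_1(s)-s)>x,\ \sup_{t\ge0}(W_2(t)-at)>y}e^{\lambda_1x+\lambda_2y}\,dx\,dy\in(0,\infty).
\]
(ii) If $a<1$ and $\rho=A_a$, then
\[
\pi_\rho(c_1,c_2;u,au)\sim\Phi(m_{c_1,c_2})K_{c_1,c_2}\,u^{-1}\varphi_1(u+c_1,au+c_2).
\]
(iii) If $a=1$ and $\rho=A_1=-\frac12$, then
\[
\pi_\rho(c_1,c_2;u,u)\sim\bigl(\Phi(m_{c_1,c_2})K_{c_1,c_2}+\Phi(m_{c_2,c_1})K_{c_2,c_1}\bigr)\,u^{-1}\varphi_1(u+c_1,u+c_2).
\]
(iv) If $a<1$ and $\rho<A_a$, then
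\[
\pi_\rho(c_1,c_2;u,au)\sim K_{c_1,c_2}\,u^{-1}\varphi_{t^*}(u+c_1,au+c_2t^*).
\]
(v) If $a=1$ and $\rho<-\frac12$, then
\[
\pi_\rho(c_1,c_2;u,u)\sim K_{c_1,c_2}\,u^{-1}\varphi_{t^*}(u+c_1,u+c_2t^*)+K_{c_2,c_1}\,u^{-1}\varphi_{t^*}(u+c_2,u+c_1t^*).
\]
\end{theo}

The proof also gives a simpler expression for the term that appears in (ii)--(v):
\begin{equation}\label{simple}
K_{c_1,c_2}\,u^{-1}\varphi_{t^*}(u+c_1,au+c_2t^*)\sim 2e^{-2ac_2u}\,\Psi\bigl((1-2a\rho)u+c_1\bigr).
\end{equation}

\begin{remark}\label{rem}
Theorem \ref{Th1} is \cite[Theorem 2.2]{DHK}, for the same range of parameters, with the following corrections. They refer to the April 2020 version, and we make no claim about later versions.
\begin{enumerate}
\item The threshold $A_a$ is printed there with $\sqrt{a^2+8}$. The argument there requires the value of $\rho$ at which $t^*=1$, and this gives $\sqrt{8a^2+1}$. The correct value already appears in \cite{Kr}.
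\item The printed constants in (iv) and (v) must be replaced by $K_{c_1,c_2}$ and $K_{c_2,c_1}$. For $c_1=c_2=0$ they are off by the factor $\sqrt2\,t^*$. The exponential factor of $K_{c_1,c_2}$ agrees with the one in \cite[Remark 3.2]{Kr}.
\item The two arguments of the second density in (v) are printed in the opposite order.
\end{enumerate}
The constants in (i)--(iii) are those of \cite{DHK}. Section \ref{s.compare} checks this. It also shows, independently of our proof, that the printed form of (v) cannot hold.
\end{remark}

\section{Proofs}\label{s.proofs}

So that the two coordinates can be interchanged, we work with any $\vk a=(a_1,a_2)$ with positive entries; the theorems concern $\vk a=(1,a)$. Let $\vk c=(c_1,c_2)$, let $\Sigma$ be the covariance matrix of $\vk W(1)$, and define
\[
\vk Z(t)=\vk W(t)-\vk at,\qquad
H(\vk x)=\pk{\sup_{t\ge0}Z_1(t)>x_1,\ \sup_{t\ge0}Z_2(t)>x_2},\quad \vk x\in\R^2.
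\]
For $\vk d\in\R^2$ and $u>0$ write
\[
\vk\xi_{\vk d}=u\bigl(u\vk d+\vk c-\vk W(1)\bigr).
\]
The first lemma is identity \eqref{identity}.

\begin{lem}\label{L1}
For every $u>0$ we have $\pi_\rho(c_1,c_2;a_1u,a_2u)=\E{H(\vk\xi_{\vk a})}$.
\end{lem}

Let $T_i=\inf\{t\ge0:Z_i(t)=x_i^+\}$. By \eqref{infinite}, the events $\{T_i<\infty\}$ and $\{\sup_{t\ge0}Z_i(t)>x_i\}$ coincide almost surely. Hence $H=H_1+H_2$, where
\[
H_1(\vk x)=\pk{T_1<T_2<\infty}+\tfrac12\pk{T_1=T_2<\infty}
\]
and $H_2$ is defined with the indices interchanged. Put $b_1=a_1-2\rho a_2$ and $b_2=a_2-2\rho a_1$.

\begin{lem}\label{L2}
(a) If $\vk\theta\in\R^2$ satisfies $\vk\theta\cdot\Sigma\vk\theta\le2\,\vk\theta\cdot\vk a$ and $\theta_2\le2a_2$, then $H_1(\vk x)\le e^{-\theta_1x_1^+-\theta_2x_2^+}$.

\noindent(b) If $b_1>0$, then $e^{2a_2x_2}H_1(\vk x)\le e^{-2b_1x_1^+}$. For fixed $x_1$, the left side tends to $e^{-2b_1x_1^+}$ as $x_2\to\infty$ and to $0$ as $x_2\to-\infty$.
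\end{lem}

The last lemma concerns only the Gaussian vector $\vk W(1)$.

\begin{lem}\label{L3}
Let $d_1>0$, $d_2\in\R$, and let $g$ be a measurable function such that, for all $x,y\in\R$,
\[
0\le g(x,y)\le e^{-2d_1x^+},\qquad \lim_{z\to\pm\infty}g(x,z)=\ell_\pm e^{-2d_1x^+},
\]
with constants $\ell_\pm$. Then
\[
\lim_{u\to\infty}\frac{\E{g(\vk\xi_{\vk d})}}{2\Psi(d_1u+c_1)}=\kappa\ell_++(1-\kappa)\ell_-,
\]
where $\kappa$ is $0$, $\Phi(m_{c_1,c_2})$ or $1$ according as $d_2-\rho d_1$ is negative, zero or positive.
\end{lem}

\subsection{Proof of Theorem \ref{Th0}}
By \eqref{infinite}, the function $g=H$ satisfies the assumptions of Lemma \ref{L3} with $\vk d=\vk a=(1,a)$, $\ell_-=1$ and $\ell_+=0$. By Lemma \ref{L1}, the ratio of $\pi_\rho(c_1,c_2;u,au)$ to $2\Psi(u+c_1)$ therefore tends to $1-\kappa$. This limit is $1$ if $a<\rho$ and $\Phi(-m_{c_1,c_2})$ if $a=\rho$. Finally, $2\Psi(u+c_1)\sim\pi_1(c_1;u)$ by \eqref{finite}. \QED

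\subsection{Proof of Theorem \ref{Th1}}
Let $\vk\lambda=\Sigma^{-1}\vk a$. For $\vk a=(1,a)$ this is the vector $(\lambda_1,\lambda_2)$ of the theorem, and both entries are positive. By Lemma \ref{L1},
\[
\pi_\rho(c_1,c_2;a_1u,a_2u)=p_1(u)+p_2(u),\qquad p_i(u)=\E{H_i(\vk\xi_{\vk a})}.
\]
Steps 1 and 2 describe $p_1$. They apply equally to $p_2$, with the indices interchanged.

\medskip\noindent\underline{Step 1.} \emph{If $\lambda_1>0$ and $0<\lambda_2<2a_2$, then}
\begin{equation}\label{step1}
\lim_{u\to\infty}\frac{p_1(u)}{u^{-2}\varphi_1(u\vk a+\vk c)}=\int_{\R^2}H_1(\vk x)e^{\vk\lambda\cdot\vk x}\,d\vk x<\infty.
\end{equation}
The density of $\vk\xi_{\vk a}$ is
\[
u^{-2}\varphi_1(u\vk a+\vk c-\vk x/u)=u^{-2}\varphi_1(u\vk a+\vk c)\,e^{\vk\lambda\cdot\vk x}\,\frac{\varphi_1(\vk c-\vk x/u)}{\varphi_1(\vk c)}.
\]
The last ratio is bounded in $(\vk x,u)$ and tends to $1$. Choose $\varepsilon\in(0,1]$ with $(1+\varepsilon)\lambda_2\le2a_2$ and let $\vk\theta=(1+\varepsilon)\vk\lambda$. Then $\vk\theta\cdot\Sigma\vk\theta=(1+\varepsilon)\,\vk\theta\cdot\vk a\le2\,\vk\theta\cdot\vk a$, so Lemma \ref{L2}(a) gives
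\[
H_1(\vk x)e^{\vk\lambda\cdot\vk x}\le e^{-\varepsilon(\lambda_1|x_1|+\lambda_2|x_2|)}.
\]
Dominated convergence proves \eqref{step1}.

\medskip\noindent\underline{Step 2.} \emph{Let $\rho<0$ and $G_1(u)=2e^{-2a_2c_2u}\Psi(b_1u+c_1)$. Then}
\begin{equation}\label{step2}
\lim_{u\to\infty}\frac{p_1(u)}{G_1(u)}=
\begin{cases}
0,&\lambda_2<2a_2,\\
\Phi(m_{c_1,c_2}),&\lambda_2=2a_2,\\
1,&\lambda_2>2a_2.
\end{cases}
\end{equation}
Put $g(\vk x)=e^{2a_2x_2}H_1(\vk x)$. The density $e^{2a_2uW_2(1)-2a_2^2u^2}$ shifts the mean of $\vk W(1)$ by $2a_2u(\rho,1)$. Hence
\[
p_1(u)=e^{-2a_2c_2u}\,\E{e^{2a_2uW_2(1)-2a_2^2u^2}g(\vk\xi_{\vk a})}=e^{-2a_2c_2u}\,\E{g(\vk\xi_{\vk d})},
\]
where $\vk d=\vk a-2a_2(\rho,1)=(b_1,-a_2)$. Since $b_1>0$, Lemma \ref{L2}(b) shows that Lemma \ref{L3} applies with $\ell_+=1$ and $\ell_-=0$. This proves \eqref{step2}, because $d_2-\rho d_1=(1-\rho^2)(\lambda_2-2a_2)$.

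\medskip\noindent\underline{Step 3.} From now on $\vk a=(1,a)$. We record three elementary facts.

First, $(1-\rho^2)(\lambda_2-2a)=2a\rho^2-\rho-a$. This quadratic in $\rho$ is nonnegative at $-\frac12$, negative at $0$ and nonpositive at $1$, and its smaller root is $A_a$. Thus
\begin{equation}\label{sign2}
-\tfrac12\le A_a<0,\qquad\text{and $\lambda_2-2a$ has the sign of $A_a-\rho$.}
\end{equation}

Second, $(1-\rho^2)(\lambda_1-2)=2\rho^2-a\rho-1$. This is strictly convex in $\rho$, with the values $(a-1)/2$ at $-\frac12$ and $a^2-1$ at $a$. Thus
\begin{equation}\label{sign1}
\lambda_1<2\quad\text{if }-\tfrac12\le\rho<a\text{ and }(a,\rho)\ne(1,-\tfrac12).
\end{equation}

Third, with $\sigma_t^2=t(1-\rho^2t)$, the two conditional factorisations of $\varphi_t$ are
\[
\varphi_t(x,y)=\frac1{\sigma_t}\,\phi\Bigl(\frac y{\sqrt t}\Bigr)\phi\Bigl(\frac{x-\rho y}{\sqrt{1-\rho^2t}}\Bigr)
=\frac1{\sigma_t}\,\phi(x)\,\phi\Bigl(\frac{y-\rho tx}{\sigma_t}\Bigr).
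\]
Using them in turn, we get
\begin{align*}
\varphi_t(u+c_1,au+c_2t)&=e^{-2ac_2u}\varphi_t(b_1u+c_1,-au+c_2t)\\
&=e^{-2ac_2u}\phi(b_1u+c_1)\,\frac1{\sigma_t}\,\phi\Bigl(\frac{(c_2-\rho c_1)t-(a+\rho b_1t)u}{\sigma_t}\Bigr).
\end{align*}
Let $\rho\le A_a$. Then $G_1(u)\sim2e^{-2ac_2u}\phi(b_1u+c_1)/(b_1u)$ and $a+\rho b_1t^*=0$. Taking $t=t^*$ and $t=1$ gives, respectively,
\begin{equation}\label{convert}
G_1(u)\sim K_{c_1,c_2}u^{-1}\varphi_{t^*}(u+c_1,au+c_2t^*),\qquad
\varphi_1(u+c_1,au+c_2)=O(uG_1(u)).
\end{equation}
The first relation is \eqref{simple}.

\medskip\noindent\underline{Case (i).} By \eqref{sign2} and \eqref{sign1} we have $\lambda_2<2a$ and $\lambda_1<2$. So \eqref{step1} holds for both $p_1$ and $p_2$, and the two limits add up to $C_1<\infty$. Also $C_1>0$, since $H=1$ on the negative quadrant.

\medskip\noindent\underline{Cases (iii) and (v).} Here $a=1$, so $\lambda_1=\lambda_2$. The common value equals $2$ in (iii) and exceeds $2$ in (v). Apply \eqref{step2} and \eqref{convert} to $p_1$ and to $p_2$, and add. In (iii) we also use that $\varphi_1$ is symmetric.

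\medskip\noindent\underline{Cases (ii) and (iv).} By \eqref{sign2}, \eqref{step2} and \eqref{convert}, $p_1$ has the asymptotics claimed for $\pi_\rho$. It remains to show that $p_2=o(G_1)$. If $\rho\ge-\frac12$, then $\lambda_1<2$ by \eqref{sign1}, and Step 1 with \eqref{convert} gives
\[
p_2(u)=O\bigl(u^{-2}\varphi_1(u+c_1,au+c_2)\bigr)=O(G_1(u)/u).
\]
If $\rho<-\frac12$, then $b_2-b_1=(a-1)(1+2\rho)>0$, and Step 2 gives
\[
p_2(u)=O\bigl(e^{-2c_1u}\Psi(b_2u+c_2)\bigr)=o(G_1(u)).
\]
This completes the proof. \QED

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{L1}}
By time inversion, $\widetilde{\vk W}(s)=s\vk W(1/s)$ has the law of $\vk W$, and $\widetilde{\vk W}(1)=\vk W(1)$. Therefore
\[
\vk V(r)=u\bigl(\widetilde{\vk W}(1+r/u^2)-\widetilde{\vk W}(1)\bigr),\qquad r\ge0,
\]
has the law of $\vk W$ and is independent of $\vk W(1)$. As $r$ runs through $[0,\infty)$, the time $t=(1+r/u^2)^{-1}$ runs through $(0,1]$, and
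\[
\frac ut\bigl(\vk W(t)-\vk ct-u\vk a\bigr)=\vk V(r)-\vk ar-\vk\xi_{\vk a}.
\]
So $W_i^*$ exceeds $a_iu$ on $[0,1]$ if and only if $\sup_{r\ge0}(V_i(r)-a_ir)$ exceeds the $i$th coordinate of $\vk\xi_{\vk a}$. Conditioning on $\vk W(1)$ proves the lemma. \QED

\subsection{Proof of Lemma \ref{L2}}
Let $J=\mathbf 1_{\{T_1<T_2\}}+\frac12\mathbf 1_{\{T_1=T_2<\infty\}}$. On $\{J>0\}$ we have $T_1<\infty$, $Z_1(T_1)=x_1^+$ and $Z_2(T_1)\le x_2^+$. The strong Markov property at $T_1$ and \eqref{infinite} give
\begin{equation}\label{markov}
H_1(\vk x)=\E{J\,e^{2a_2(Z_2(T_1)-x_2^+)};\ T_1<\infty}.
\end{equation}

(a) Since $\theta_2\le2a_2$, on $\{J>0\}$ the exponent in \eqref{markov} is at most
\[
\theta_2(Z_2(T_1)-x_2^+)=\vk\theta\cdot\vk Z(T_1)-\theta_1x_1^+-\theta_2x_2^+.
\]
The other assumption makes $e^{\vk\theta\cdot\vk Z(t)}$ a positive supermartingale starting from $1$. Optional stopping gives $\E{e^{\vk\theta\cdot\vk Z(T_1)};\ T_1<\infty}\le1$, and (a) follows.

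(b) The process $e^{2a_2Z_2(t)}=e^{2a_2W_2(t)-2a_2^2t}$ is a martingale. Used as a density, it changes the drift of $Z_1$ from $-a_1$ to $-a_1+2\rho a_2=-b_1$. By optional stopping and the Cameron--Martin formula,
\[
\E{e^{2a_2Z_2(T_1)};\ T_1\le n}=\E{e^{2a_2Z_2(n)};\ T_1\le n}=\pk{\sup_{t\in[0,n]}(B_1(t)-b_1t)\ge x_1^+}.
\]
Letting $n\to\infty$ and using \eqref{infinite}, we get $\E{e^{2a_2Z_2(T_1)};\ T_1<\infty}=e^{-2b_1x_1^+}$. By \eqref{markov},
\[
e^{2a_2x_2}H_1(\vk x)=e^{2a_2\min(x_2,0)}\,\E{J\,e^{2a_2Z_2(T_1)};\ T_1<\infty}.
\]
Since $J\le1$, this gives the bound and the limit at $-\infty$. As $x_2\to\infty$ we have $T_2\to\infty$, so $J\to1$ on $\{T_1<\infty\}$. Dominated convergence gives the limit at $+\infty$. \QED

\subsection{Proof of Lemma \ref{L3}}
Write $\vk\xi_{\vk d}=(X_u,\rho X_u+Y_u)$, where
\[
X_u=u(d_1u+c_1-B_1(1)),\qquad Y_u=(d_2-\rho d_1)u^2+u\sqrt{1-\rho^2}\,\bigl(m_{c_1,c_2}-B_2(1)\bigr)
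\]
are independent. As $u\to\infty$, $Y_u$ tends to $+\infty$ with probability $\kappa$ and to $-\infty$ with probability $1-\kappa$. Integrating against the density of $X_u$ gives
\[
\E{g(\vk\xi_{\vk d})}=\frac{\phi(d_1u+c_1)}{u}\int_\R\E{g(x,\rho x+Y_u)}\,e^{d_1x}\,\frac{\phi(c_1-x/u)}{\phi(c_1)}\,dx.
\]
The integrand is at most $e^{c_1^2/2}e^{-d_1|x|}$ and tends to $(\kappa\ell_++(1-\kappa)\ell_-)e^{-d_1|x|}$. Hence the integral tends to $2(\kappa\ell_++(1-\kappa)\ell_-)/d_1$. The claim follows from $\Psi(d_1u+c_1)\sim\phi(d_1u+c_1)/(d_1u)$. \QED

\subsection{Comparison of the constants}\label{s.compare}
This section supports Remark \ref{rem} and is not used in the proofs.

The constant $C_1$ is the same as in \cite{DHK}. In (ii) the constant of \cite{DHK} is
\[
\frac{2a}{\lambda_1}\sqrt{\frac{2\pi}{\tau}}\;\Phi\Bigl(\frac M{\sqrt\tau}\Bigr)e^{M^2/(2\tau)},
\]
and in (iii) it is the sum of this expression and its copy with $c_1,c_2$ interchanged. The definitions given there can be rewritten as
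\[
\tau=a^2+\frac{\rho^4\lambda_1^2}{1-\rho^2},\qquad M=\frac{\rho^2(c_1\lambda_1+c_2\lambda_2)-\rho c_2}{1-\rho^2}.
\]
At $\rho=A_a$ we have $\lambda_2=2a$ and $\lambda_1=1-2a\rho=-a/\rho$. Hence $\tau=a^2/(1-\rho^2)$ and $M/\sqrt\tau=m_{c_1,c_2}$, so the expression equals $\Phi(m_{c_1,c_2})K_{c_1,c_2}$.

For $c_1=c_2=0$, the constant printed in (iv) and (v) is
\[
\frac{2a}{1-2a\rho}\sqrt{\frac{2\pi}{\tau}},\qquad\text{with}\quad
\tau=-\frac{\rho^3(1-2a\rho)^4}{2a(1-a\rho)}=\frac{a^2}{2(t^*)^3(1-\rho^2t^*)}.
\]
It equals $\sqrt2\,t^*K_{0,0}$. With $b=1-2\rho$, the printed form of (v) and \eqref{simple} would give
\begin{equation}\label{wrong}
\pi_\rho(0,0;u,u)\sim4\sqrt2\,t^*\,\Psi(bu),\qquad\rho<-\tfrac12.
\end{equation}
However, the ruin event contains
\[
E=\Bigl\{\sup_{t\in[0,1]}W_2(t)>u,\ W_2(1)<u<W_1(1)\Bigr\}
\]
and also the disjoint event obtained by interchanging the indices. Reflect $W_2$ when it first hits $u$, keeping the independent process $W_1-\rho W_2$ fixed. This gives $\pk{E}=\pk{W_2(1)>u,\ N>bu}$, where $N=W_1(1)-2\rho W_2(1)$ is standard normal and has correlation $-\rho$ with $W_2(1)$. Since $-\rho b>1$, we have $\pk{E}\sim\Psi(bu)$, and therefore
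\[
\pi_\rho(0,0;u,u)\ge(2+o(1))\Psi(bu).
\]
This contradicts \eqref{wrong} for $\rho$ near $-1$, where $4\sqrt2\,t^*$ is close to $4\sqrt2/3<2$. Theorem \ref{Th1} gives $\pi_\rho(0,0;u,u)\sim4\Psi(bu)$.

\end{document}
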